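# A short proof that Γ-colored $d$-complete posets are standard

Claude

*Autonomous unpublished manuscript*

## Abstract

M.C. Strayer, in joint work with R.A. Proctor, showed that finite simply laced $\Gamma$-colored $d$-complete and $\Gamma$-colored minuscule posets are standard. That is, their bounded $P$-partitions index integral weight bases of "stackwise" vectors inside symmetric powers of minuscule representations. We give a short self-contained proof. The stackwise vectors are coefficients of the $m^{\text{th}}$ power of one vector-valued polynomial. We show that this polynomial satisfies certain differential equations, and the Leibniz rule then gives the straightening relations for all $m$ at once. Linear independence and integrality come from one unitriangular matrix. One further computation extends the theorem to multiply laced Dynkin diagrams, as Strayer conjectured.

## 1 Introduction

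An irreducible representation $V(\lambda)$ of a simple Lie algebra is minuscule when the Weyl group permutes its weights transitively. These weights form the lattice of order ideals of a poset colored by the nodes of the Dynkin diagram [Pr1]. The $d$-complete posets of Proctor [Pr2] and the dominant minuscule heaps of Stembridge [Ste] carry this picture over to Kac–Moody algebras. Strayer axiomatized and classified such posets under the names "$\Gamma$-colored minuscule" and "$\Gamma$-colored $d$-complete" [Str1, Str2, Str3]. The following result of Seshadri [Ses] motivates the study of symmetric powers of the associated representations.

**Theorem 1.1** (Seshadri). *If $\lambda$ is minuscule and $m\ge1$, then the $m$-multichains of weights of $V(\lambda)$ index a weight basis of $V(m\lambda)$.*

In work joint with Proctor, Strayer [Str4] attached an explicit "$m$-stackwise vector" to each $m$-multichain of ideals of a colored poset. He called the poset "standard" when these vectors always form an integral basis in the sense of Definition 3.1 below. The main theorem [Str4, Thm. 8.1] says that simply laced $\Gamma$-colored $d$-complete and $\Gamma$-colored minuscule posets are standard. We prove it as Theorem 7.1, using only the coloring axioms, linear algebra, and differentiation of polynomials.

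The stackwise vectors are among the coefficients of $v^m$, where $v$ is a polynomial with one variable $t_x$ for each poset element $x$. When $x$ covers $y$, we construct a vector field $\Delta$ with lowest term $\partial/\partial t_x$ such that $t_y$ divides $\Delta v$ and $\Delta^2v=0$. Then $t_y^k$ divides $\Delta^k(v^m)$. This straightens the coefficient of every monomial in which $t_x$ has a larger exponent than $t_y$. Since $v$ does not depend on $m$, all of the work with the poset takes place at $m=1$. The table compares the two proofs.

| | In [Str4] | Here |
|---|---|---|
| Ordering | Total orders on ideals, multisets, and words | One linear height function |
| Operator identities | Divided power identities for every $m$ | Products of two factors, for $m=1$ |
| Spanning | A case analysis with four supporting lemmas | The Leibniz rule |
| Integrality | Tracked through the straightening | Read from the independence matrix |

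Several ingredients come from earlier work. Commuting distant colors in order to reach a rank two identity is the strategy of [Str4], and our identities (5.1) and (5.2) play the roles of Propositions 5.4 and 5.6 there. The product defining $v$ is Lusztig's parametrization along a reduced word [Lus], and (5.2) is an infinitesimal form of his braid relation. Chevalley generators are written as vector fields in such coordinates in, for example, [GLO]. Littelmann [Lit] obtained bases of divided power monomials from crystals, and their relation to extreme terms of polynomials is developed in [Kav, FFL].

The work closest to our viewpoint is that of Spacek and Wang [SpWa]. For minuscule posets they found the lowest terms in Lemma 4.1(b). They then used Newton–Okounkov bodies to show that the Plücker coordinates form a Khovanskii basis, which is a dual counterpart of the minuscule case of Theorem 6.1. We also mention the crystal structure on $P$-partitions in [DEKM] and the different integral bases for $m=2$ in [Rus]. No result of these papers is used in our proof.

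Sections 2 and 3 contain the definitions and the generating function. Section 4 treats independence and integrality. The vector fields are built in Section 5 and applied to spanning in Section 6. Section 7 states the main theorem and then proves the extension conjectured in [Str4, Rem. 8.2]. Section 8 returns to Theorem 1.1.

## 2 Basic combinatorial definitions

Let $P$ be a finite poset, and write $y\to x$ when $x$ covers $y$. Let $\Gamma$ be a finite simple graph, that is, a *simply laced Dynkin diagram*. Its nodes are *colors*. Two distinct colors are *adjacent*, written $a\sim b$, when an edge joins them, and are *distant* otherwise. Fix a surjection $\kappa:P\to\Gamma$ and put $P_a=\kappa^{-1}(a)$. We use Strayer's names for the following axioms.

- **(EC)** Each $P_a$ is a chain.
- **(NA)** If $y\to x$, then $\kappa(y)\sim\kappa(x)$.
- **(AC)** If $\kappa(y)\sim\kappa(x)$, then $x$ and $y$ are comparable.
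- **(ICE2)** Exactly two elements with colors adjacent to $a$ lie between any two consecutive elements of $P_a$.
- **(UCB1)** At most one element with color adjacent to $a$ lies above the greatest element of $P_a$.
- **(LCB1)** At most one element with color adjacent to $a$ lies below the least element of $P_a$.

**Definition 2.1.** The poset $P$ is *$\Gamma$-colored $d$-complete* when the first five axioms hold, and *$\Gamma$-colored minuscule* when all six hold.

From now on $P$ is $\Gamma$-colored $d$-complete. Let $V$ be the complex vector space with a basis vector $e_I$ for each order ideal $I$. The *color raising operator* $X_a$ sends $e_I$ to $e_{I\cup\{x\}}$ if $P-I$ has a minimal element $x$ of color $a$, and to $0$ otherwise. By EC there is at most one such $x$.

The next facts are known (for (c), see [Str2, Lem. 4.2]). We include their proofs.

**Lemma 2.2.**

*(a) For all colors $a,b$ we have $X_a^2=0$ and $X_aX_bX_a=0$ on $V$.*

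*(b) If $a$ and $b$ are distant, then $X_aX_b=X_bX_a$.*

*(c) Suppose $X_ce_I=0$ and $y$ is the greatest element of $P_c\cap I$. Then at most one element of $I$ lies above $y$ and has color adjacent to $c$.*

*Proof.* The elements that a product of raising operators adds to an ideal form a convex set, since they form a difference of two ideals. By EC and ICE2, a convex set with two elements of the same color has at least four elements. This gives (a). By NA, two elements of distant colors that form a convex set are incomparable, so they can be added in either order. This gives (b).

If $y$ is greatest in $P_c$, then (c) follows from UCB1. Otherwise let $z\notin I$ be the next element of $P_c$. Since $X_ce_I=0$, the element $z$ covers some $w\notin I$. By NA and AC, the color of $w$ is adjacent to $c$ and $y<w<z$. By AC, the elements counted in (c) also lie between $y$ and $z$. They differ from $w$, so ICE2 allows at most one of them. □

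## 3 Standard posets

Let $m\ge1$. Regard $S^mV$ as the space of homogeneous polynomials of degree $m$ in the $e_I$, and let each $X_a$ act as a derivation. (The monomial $e_{I_1}\cdots e_{I_m}$ is the multiset $\{I_1,\dots,I_m\}$ of [Str4].) For colors $b_1,\dots,b_k$ and $n_1,\dots,n_k\in\mathbb N=\{0,1,2,\dots\}$, put
$$\langle b_k^{n_k},\dots,b_1^{n_1}\rangle=\frac{X_{b_k}^{n_k}}{n_k!}\cdots\frac{X_{b_1}^{n_1}}{n_1!}.$$
Let $\mathcal V^m$ be the set of all vectors obtained by applying such an operator to $e_\emptyset^m$.

Fix a linear extension $x_1,\dots,x_p$ of $P$, with colors $a_1,\dots,a_p$. For every $n\in\mathbb N^P$ put
$$s_n=\langle a_p^{n(x_p)},\dots,a_1^{n(x_1)}\rangle\, e_\emptyset^m .$$
A *$P$-partition bounded by $m$* is an order reversing map $\psi:P\to\{0,\dots,m\}$. It corresponds to the *$m$-flag* of ideals $I_1\supseteq\dots\supseteq I_m$ given by $I_j=\{x:\psi(x)\ge j\}$. The *$m$-stackwise vectors* are the $s_\psi$ for these $\psi$.

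**Definition 3.1** ([Str4, Def. 3.3]). We call $P$ *standard* if, for all $m\ge1$ and all linear extensions, the $m$-stackwise vectors are linearly independent and each element of $\mathcal V^m$ is an integer combination of them.

Since $X_a$ is a derivation whose square kills $V$, the operator $\exp(tX_a)$ is multiplicative and equals $1+tX_a$ on $V$. Therefore
$$\sum_{n_1,\dots,n_k}t_1^{n_1}\cdots t_k^{n_k}\,\langle b_k^{n_k},\dots,b_1^{n_1}\rangle\,e_\emptyset^m=\big((1+t_kX_{b_k})\cdots(1+t_1X_{b_1})\,e_\emptyset\big)^m. \tag{3.1}$$

Take a variable $t_x$ for each $x\in P$, and let $u_x=1+t_xX_{\kappa(x)}$ act on $V$-valued polynomials. For $S\subseteq P$, let $u_S$ be the product of the $u_x$ along a linear extension of $S$, read from right to left. Incomparable elements have distant colors by EC and AC, so their factors commute. Any two linear extensions are related by swaps of consecutive incomparable elements, so $u_S$ is well defined.

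For an ideal $I$ put $v_I=u_Ie_\emptyset$. Then $v_I=u_{I-K}v_K$ for every ideal $K\subseteq I$. Write $v=v_P$ and $t^n=\prod_x t_x^{n(x)}$. A special case of (3.1) is
$$v^m=\sum_{n\in\mathbb N^P}t^ns_n. \tag{3.2}$$

**Example 3.2.** Let $P$ be the diamond with bottom $x_1$, middle elements $x_2,x_3$, and top $x_4$. Give these the colors $b,a,c,b$, where $\Gamma$ is the path $a\sim b\sim c$. Writing $j$ for $x_j$ in subscripts, we have
$$v=e_\emptyset+(t_1+t_4)e_1+t_1t_2e_{12}+t_1t_3e_{13}+t_1t_2t_3e_{123}+t_1t_2t_3t_4e_{1234}.$$

## 4 Heights and linear independence of $m$-stackwise vectors

Put $h(x_j)=j$. The *height* of $n\in\mathbb Z^P$, and of the monomial $t^n$, is $h(n)=\sum_x n(x)h(x)$. We identify subsets of $P$ with their indicator functions.

**Lemma 4.1.**

*(a) If $e_J$ occurs in $v_I$, then $J\subseteq I$.*

*(b) The coefficient $f_J$ of $e_J$ in $v$ is $t^J$ plus monomials of greater height.*

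*Proof.* Expanding $u_Ie_\emptyset$ gives one term for each $S\subseteq I$. This term is either $0$ or $t^Se_J$, where the ideal $J$ has as many elements of each color as $S$. In the latter case $J$ consists of the lowest $|S\cap P_a|$ elements of each chain $P_a$. Hence $J\subseteq I$, and $h(J)<h(S)$ unless $S=J$. If $S$ is itself an ideal, the term is $t^Se_S$. □

**Proposition 4.2.** *The $m$-stackwise vectors are linearly independent. Any element of $\mathcal V^m$ in their complex span is in their integer span.*

*Proof.* Let $\psi$ have $m$-flag $I_1\supseteq\dots\supseteq I_m$. Define a linear functional $\phi_\psi$ on $S^mV$ by taking the coefficient of $e_{I_1}\cdots e_{I_m}$ and dividing by the number of distinct rearrangements of $(I_1,\dots,I_m)$. The multinomial theorem gives
$$\phi_\psi\Big(\big(\textstyle\sum_J g_Je_J\big)^m\Big)=g_{I_1}\cdots g_{I_m}.$$
Applying this to (3.1) shows that $\phi_\psi$ takes integer values on $\mathcal V^m$. Applying it to (3.2) and using Lemma 4.1(b) gives
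$$\sum_n\phi_\psi(s_n)\,t^n=f_{I_1}\cdots f_{I_m}=t^\psi+(\text{monomials of greater height}).$$
List the $P$-partitions bounded by $m$ in weakly increasing order of height. The matrix $M=[\phi_\psi(s_{\psi'})]$ is then an integer unitriangular matrix, which proves independence. If $\sum_\psi c_\psi s_\psi\in\mathcal V^m$, then $M$ sends the column $(c_\psi)$ to an integer column. Since $M^{-1}$ has integer entries, each $c_\psi$ is an integer. □

## 5 Operator identities

Write $\partial_z=\partial/\partial t_z$. A *vector field on* an ideal $I$ is a finite linear combination of *terms* $t^n\partial_z$, where $z\in I$ and $n\in\mathbb Z^P$ vanishes outside $I$. The *height* of this term is $h(n)-h(z)$, the amount by which it changes the height of a monomial.

Vector fields act on Laurent polynomials with values in $V$ or $S^mV$, and they obey the Leibniz rule. A vector field on $I$ commutes with every $X_a$, and it commutes with $t_x$ and $u_x$ when $x\notin I$.

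**Proposition 5.1.** *Let $I$ be an ideal.*

*(a) If $y\to x$ in $I$, then there is a vector field*
$$\Delta=\partial_x+(\text{terms of height greater than }-h(x))$$
*on $I$ such that $\Delta v_I$ is a polynomial divisible by $t_y$ and $\Delta^2v_I=0$.*

*(b) If $X_ce_I=0$, then there is a vector field $D$ on $I$ with $X_cv_I=Dv_I$ whose terms have height greater than $-h(z)$ for every $z\in P_c-I$.*

*Proof.* We prove both parts by induction on $|I|$.

(a) Put $B=X_{\kappa(x)}$, $C=X_{\kappa(y)}$, and $K=\{z\in I: z\not\ge y\}$. The sets $K$, $K\cup\{y\}$, and $K\cup\{y,x\}$ are ideals. So with $G=u_{I-(K\cup\{y,x\})}$ we have
$$v_I=G\,(1+t_xB)(1+t_yC)\,v_K .$$
The element $y$ is minimal in $P-K$, and by NA and AC it is comparable to every element of color $\kappa(x)$. Hence $Be_K=0$. By induction $Bv_K=D'v_K$, where $D'$ is a vector field on $K$ whose terms have height greater than $-h(x)$.

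Put $\Delta=\partial_x-D'$. Since $B^2=BCB=0$, we have
$$\partial_xv_I=G(B+t_yBC)v_K,\qquad D'v_I=G(1+t_xB)(1+t_yC)Bv_K=G(B+t_yCB)v_K.$$
Subtracting gives
$$\Delta v_I=t_y\,G\,(BC-CB)\,v_K. \tag{5.1}$$
The right side does not involve $t_x$. Thus $\Delta^2v_I=-t_yG(BC-CB)Bv_K=0$.

(b) Put $C=X_c$. First suppose that $P_c\cap I=\emptyset$. If $J\subseteq I$ is an ideal, then an element of color $c$ that is minimal in $P-J$ would also be minimal in $P-I$. So $Ce_J=0$. By Lemma 4.1(a) we get $Cv_I=0$, and we take $D=0$.

Otherwise let $y$ be the greatest element of $P_c\cap I$. By EC it suffices to find $D$ with all terms of height at least $-h(y)$. If $y$ is maximal in $I$, then $v_I=(1+t_yC)v_{I-\{y\}}$, and $D=\partial_y$ works because $C^2=0$.

In the remaining case $y\to x$ for some $x\in I$, and we use the notation of (a). By NA and Lemma 2.2(c), every element of $I$ above $y$ other than $x$ has color distant from $c$. So $C$ commutes with $G$. Since $C^2=CBC=0$, we have
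$$Cv_I=G(C+t_xCB)v_K,\qquad \partial_yv_I=G(C+t_xBC)v_K.$$
Comparing with (5.1) gives
$$Cv_I=\Big(\partial_y-\frac{t_x}{t_y}\Delta\Big)v_I. \tag{5.2}$$
The terms of $\Delta$ have height at least $-h(x)$, so the terms of the vector field in (5.2) have height at least $-h(y)$. □

## 6 The stackwise spanning theorem

**Theorem 6.1.** *Every element of $\mathcal V^m$ is a complex linear combination of $m$-stackwise vectors.*

*Proof.* Let $W$ be the span of all $s_n$ with $n\in\mathbb N^P$. For each color $c$ we have $X_ce_P=0$, so Proposition 5.1(b) gives a vector field $D$ with
$$X_c(v^m)=m\,v^{m-1}X_cv=m\,v^{m-1}Dv=D(v^m).$$
Comparing coefficients by (3.2) shows that $X_cW\subseteq W$. Since $e_\emptyset^m=s_0\in W$, we get $\mathcal V^m\subseteq W$.

Now suppose $n\in\mathbb N^P$ is not a $P$-partition bounded by $m$. By induction on height, it suffices to write $s_n$ as a combination of vectors $s_{n'}$ with $h(n')<h(n)$. If some value of $n$ exceeds $m$, then $s_n=0$, because $v$ has degree at most one in each variable. Otherwise there is a cover $y\to x$ with $n(y)<n(x)\le m$.

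Put $k=n(x)$ and take $\Delta$ from Proposition 5.1(a) with $I=P$. Since $\Delta^2v=0$, the Leibniz rule gives
$$\sum_{n'}\Delta^k(t^{n'})\,s_{n'}=\Delta^k(v^m)=m(m-1)\cdots(m-k+1)\,v^{m-k}(\Delta v)^k.$$
Take the coefficient of $t^n/t_x^k$. On the right it is zero, since that side is divisible by $t_y^k$ and $n(y)<k$. On the left we have
$$\Delta^k(t^{n'})=\partial_x^k(t^{n'})+\big(\text{monomials of height greater than }h(n')-k\,h(x)\big).$$
The first summand contributes only when $n'=n$, and then with coefficient $k!$. The others contribute only when $h(n')<h(n)$. So $k!\,s_n$ is a combination of vectors $s_{n'}$ with $h(n')<h(n)$. □

**Example 6.2.** For the cover $x_3\to x_4$ in Example 3.2, the construction gives
$$\Delta=\partial_4-\partial_1+\frac{t_2}{t_1}\partial_2,\qquad \Delta v=t_3\,(t_1t_2e_{1234}-e_{13}).$$
The coefficient of $t_1t_2$ in $\Delta(v^m)$ is $s_{(1,1,0,1)}-2s_{(2,1,0,0)}+s_{(2,1,0,0)}$, and it must vanish. So $s_{(1,1,0,1)}=s_{(2,1,0,0)}$, which is a stackwise vector when $m\ge2$.

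## 7 Main result

**Theorem 7.1** (Proctor and Strayer [Str4, Thm. 8.1]). *For simply laced $\Gamma$, all finite $\Gamma$-colored $d$-complete posets and all finite $\Gamma$-colored minuscule posets are standard.*

*Proof.* The integer $m$ and the linear extension were arbitrary, so Proposition 4.2 and Theorem 6.1 give the $d$-complete case. By Definition 2.1 this includes the minuscule case. □

The rest of this section proves the extension conjectured in [Str4, Rem. 8.2], which is not needed elsewhere in the paper.

Following [Str2, §2], a general Dynkin diagram is given by a generalized Cartan matrix $[\theta_{ab}]$. Distinct colors $a,b$ are adjacent if $\theta_{ab}<0$ and distant if $\theta_{ab}=0$. The axioms are as before, except that ICE2, UCB1, and LCB1 count an element of color $b\sim a$ with multiplicity $-\theta_{ba}$.

**Theorem 7.2.** *Theorem 7.1 holds for every Dynkin diagram.*

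*Proof.* The proof of Lemma 2.2 still applies, with two changes to its conclusions. The relation $X_aX_bX_a=0$ may fail when $\theta_{ba}=-2$. In (c) the count is with multiplicity, so an element $x$ counted there has $\theta_{\kappa(x),c}=-1$.

The cubic relations were used only in the proof of Proposition 5.1, whose notation we keep. Put $b=\kappa(x)$ and $c=\kappa(y)$. The relation $CBC=0$ in part (b) still holds by the new form of Lemma 2.2(c). The relation $BCB=0$ was applied only to $v_K$. So we need only construct $\Delta$ and $D$ when $BCBv_K\ne0$.

In this case $\theta_{cb}=-2$. The greatest elements of $P_b$ and $P_c$ are comparable, and UCB1 for the lower one shows that $\theta_{bc}$ or $\theta_{cb}$ equals $-1$. Hence $\theta_{bc}=-1$ and $CBC=0$.

Since $Bv_K\neq0$, the first case in the proof of Proposition 5.1(b) shows that $P_b\cap K$ is nonempty. Let $w$ be its greatest element. Then $w<y<x$, and $w,x$ are consecutive in $P_b$. An element of $K$ covering $w$ would have color adjacent to $b$ and would lie between $w$ and $x$. Together with $y$ it would violate ICE2. Therefore $L=K-\{w\}$ is an ideal.

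As $w$ is minimal in $P-L$, AC gives $Ce_L=0$. By induction $Cv_L=Ev_L$, where $E$ is a vector field on $L$ whose terms have height greater than $-h(y)$. Now $v_I=Guv_L$, where
$$u=u_xu_yu_w=1+(t_w+t_x)B+t_yC+t_xt_yBC+t_wt_yCB+t_wt_xt_yBCB .$$
We have $uC=C+(t_w+t_x)BC$ and $Cu=C+(t_w+t_x)CB$. Define
$$\Lambda=\partial_y-E,\qquad \Delta=\partial_x-\partial_w+\frac{t_y}{t_w}\Lambda,\qquad D=\partial_y+\frac{t_x}{t_w}\Lambda-\frac{t_x(t_w+t_x)}{t_wt_y}\Delta .$$
Using $Ev_I=GuCv_L$, we compute in turn
$$\begin{aligned}
\Lambda v_I&=t_w\,G\,(CB-BC+t_xBCB)\,v_L,\\
(\partial_x-\partial_w)v_I&=t_y\,G\,\big(BC-CB+(t_w-t_x)BCB\big)\,v_L,\\
\Delta v_I&=t_wt_y\,G\,BCB\,v_L,\\
Dv_I&=G\,\big(C+(t_w+t_x)CB\big)\,v_L=GCu\,v_L.
\end{aligned}$$
Since $\Delta(t_wt_y)=0$, we get $\Delta^2v_I=-t_y^2\,G\,BCBC\,v_L=0$. The terms of $\Delta-\partial_x$ have height at least $-h(w)>-h(x)$. This proves Proposition 5.1(a).

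In the setting of part (b), the operator $C$ commutes with $G$ as before, so $Dv_I=Cv_I$. The terms of $D$ have height at least $-h(y)$, as required. □

## 8 Implications for minuscule representations and the Seshadri basis

Let $P$ be a connected finite $\Gamma$-colored minuscule poset with $\Gamma$ simply laced. Let $Y_a$ be the transpose of $X_a$ on $V$, so that it removes a maximal element of color $a$ from an ideal.

As in [Str4, §9], we use the following description of the case $m=1$, which comes from [Str1, Thm. 38], the classification in [Str3], and [Pr1].

- The graph $\Gamma$ is the Dynkin diagram of a simple Lie algebra $\mathfrak g$.
- The poset $P$ has a greatest element, and the fundamental weight $\lambda$ of its color is minuscule.
- Letting the Chevalley generators act by the $X_a$ and $Y_a$ makes $V$ isomorphic to $V(\lambda)$, with highest weight vector $e_P$.
- Sending $I$ to the weight of $e_I$ is an isomorphism from the lattice of ideals to the poset of weights.

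The order dual of $P$ is also $\Gamma$-colored minuscule. Identify its ideals with those of $P$ by taking complements. Its raising operators become the $Y_a$, and its starting vector becomes $e_P^m$. Write $\mathcal V^m_D$ for its set $\mathcal V^m$, and call its stackwise vectors *downward*.

**Theorem 8.1** (Proctor and Strayer [Str4, Thm. 9.5]). *For $m\ge1$, the complex span of $\mathcal V_D^m$ is isomorphic to $V(m\lambda)$. The downward $m$-stackwise vectors are a weight basis of this span, indexed by the $m$-multichains of weights of $V(\lambda)$. Every element of $\mathcal V^m_D$ has integer coordinates in this basis.*

*Proof.* The vector $e_P^m$ is a highest weight vector of weight $m\lambda$ in the finite dimensional module $S^mV$. So it generates a copy of $V(m\lambda)$. This copy is spanned by the products of the $Y_a$ applied to $e_P^m$, which are weight vectors. It is therefore the span of $\mathcal V_D^m$. Now apply Theorem 7.1 to the order dual of $P$, whose $m$-flags correspond to the $m$-multichains of weights. □

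This recovers the simply laced cases of Theorem 1.1.

## References

[DEKM] A. Dranowski, B. Elek, J. Kamnitzer, C. Morton-Ferguson, Heaps, crystals, and preprojective algebra modules, arXiv:2202.02490.

[FFL] X. Fang, G. Fourier, P. Littelmann, Essential bases and toric degenerations arising from birational sequences, arXiv:1510.02295.

[GLO] A. Gerasimov, D. Lebedev, S. Oblezin, New integral representations of Whittaker functions for classical Lie groups, Russian Math. Surveys 67 (2012).

[Kav] K. Kaveh, Crystal bases and Newton–Okounkov bodies, arXiv:1101.1687.

[Lit] P. Littelmann, Cones, crystals, and patterns, Transform. Groups 3 (1998), 145–179.

[Lus] G. Lusztig, Total positivity in reductive groups, in *Lie Theory and Geometry*, Progr. Math. 123, Birkhäuser (1994), 531–568.

[Pr1] R.A. Proctor, Bruhat lattices, plane partition generating functions, and minuscule representations, European J. Combin. 5 (1984), 331–350.

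[Pr2] R.A. Proctor, Minuscule elements of Weyl groups, the numbers game, and $d$-complete posets, J. Algebra 213 (1999), 272–303.

[Rus] D.B. Rush, Quiver bases of Cartan squares of minuscule representations, arXiv:2609.29475.

[Ses] C.S. Seshadri, Geometry of $G/P$, I: Theory of standard monomials for minuscule representations, in *C.P. Ramanujam: A Tribute*, Springer (1978), 207–239.

[SpWa] P. Spacek, C. Wang, Chevalley polytopes and Newton–Okounkov bodies, arXiv:2411.10276.

[Ste] J.R. Stembridge, Minuscule elements of Weyl groups, J. Algebra 235 (2001), 722–743.

[Str1] M.C. Strayer, Unified characterizations of minuscule Kac–Moody representations built from colored posets, arXiv:1808.05200.

[Str2] M.C. Strayer, Classifications of $\Gamma$-colored $d$-complete posets and upper $P$-minuscule Borel representations, arXiv:2008.06745.

[Str3] M.C. Strayer, Classifications of $\Gamma$-colored minuscule posets and $P$-minuscule Kac–Moody representations, arXiv:2012.15787.

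[Str4] M.C. Strayer, Standard posets and integral weight bases for symmetric powers of minuscule representations, arXiv:2506.13572.
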